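# Scaling of the perturbative Wilson loop at every genus in two-dimensional non-commutative Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-dimensional $U(N)$ Yang-Mills theory the exact Wilson loop with $n$ windings obeys a scaling law which exchanges $n$ and $N$. On the non-commutative plane, at $\theta=\infty$, the same law was observed in the crossed graphs up to $\mathcal O(g^6)$, and an all-order formula was conjectured. We determine the limit $\theta\to\infty$ of every graph, for any piecewise smooth simple contour and any $n$ and $N$, and prove that the resulting series converges for all values of the coupling. At large $n$ the graphs of genus $h$ add up to $(nN)^{-2h}$ times an explicit function of $g^2\mathcal ANn^2$, so that the scaling holds at every genus. The conjectured formula is only the first of infinitely many terms at genus one. We also sum the leading terms of all genera, obtaining the Fourier transform of a probability measure.

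*Keywords*: Non-commutative gauge theories, Wilson loops, topological expansion.

## I. Introduction

On the ordinary plane, a $U(N)$ Wilson loop winding $n$ times around a simple contour of area $\mathcal A$ satisfies the exact relation [1]

$$\mathcal W_n(\mathcal A;N)=\mathcal W_N\!\left(\tfrac nN\mathcal A;n\right).\tag{1}$$

A geometrical integer and the rank of the gauge group thus play symmetric roles. In particular Eq. (1) is obeyed by any function of $nN$ and of

$$\lambda=g^2\mathcal ANn^2 .$$

In a non-commutative gauge theory translations are themselves gauge transformations, which makes the fate of this relation a natural question.

We study the perturbative series of refs. [2,3]. Fields are multiplied with the Moyal product of parameter $\theta$. The gauge is the light-cone one, in which there are no vertices, and the propagator is the Euclidean Wu-Mandelstam-Leibbrandt (WML) one [4]. We write vectors as complex numbers, with $p\cdot x={\rm Re}\,\bar px$ and $p\wedge q={\rm Im}\,\bar pq$. The propagator is

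$$\int[dp]\,e^{ip\cdot x}=\frac{D(x)}{4\pi},\qquad [dp]=-\frac{d^2p}{(2\pi)^2p^2},\qquad D(x)=\frac{\bar x}{x},\tag{2}$$

and we set $D(0)=0$. Momentum integrals are always symmetric: angles are integrated first and moduli last.

The contour $z(s)$ has period one. It is simple, positively oriented and piecewise $C^1$ with non-vanishing tangent, but it need not be convex. A diagram $\pi$ of order $g^{2m}$ pairs the points $0<s_1<\dots<s_{2m}<n$ into chords $(a_i,b_i)$, $a_i<b_i$, with separations $x_i=z(s_{a_i})-z(s_{b_i})$. We write $i\prec j$ for a crossing with $a_i<a_j<b_i<b_j$. The diagram has genus $h$ if it has $m+1-2h$ index loops. Denoting the ordered contour integral by $\int_{(n)}$, the Wilson loop is

$$\mathcal W=\sum_\pi(-g^2)^mN^{m-2h}\int_{(n)}dz_1\cdots dz_{2m}\,F_\pi,\tag{3}$$

$$F_\pi=\int\prod_i[dp_i]\,\exp\Big(i\sum_ip_i\cdot x_i+i\theta\sum_{i\prec j}p_i\wedge p_j\Big).\tag{4}$$

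At $\theta=0$ this is the series summed in [5].

Bassetto, Nardelli and Torrielli found that crossed graphs survive at $\theta=\infty$ [2]. In [3] they evaluated them on a circle up to $\mathcal O(g^6)$, partly numerically, and observed the scaling (1) at large $n$. They argued that it persists at higher orders. They also conjectured that graphs with a single crossing dominate, which would give

$$\mathcal W^{(cr)}\simeq-\kappa\,J_2(2\sqrt\lambda),\qquad \kappa=\frac{g^2\mathcal A}{4\pi^2N}=\frac{\lambda}{4\pi^2(nN)^2}.\tag{5}$$

Valtancoli [6] obtained the $\mathcal O(g^6)$ integrands in closed form and guessed the limit of the maximally crossed graph at every order. Ambjørn, Dubin and Makeenko [7] traced the survival of crossed graphs to the infrared singularity of the propagator, and resummed genus one for a rectangle in the axial gauge. Their work and ref. [8] showed that the loop depends on the shape of the contour.

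Here we treat all orders and all genera. We first find the limit $\theta\to\infty$ of each diagram, and show that the sum $\mathcal W_\infty$ of these limits is an entire function of $g^2$. Our main result is that its part of genus $h$ satisfies, for every $h$,

$$\mathcal W^{(h)}=\frac{w_h(\lambda)+\mathcal O(n^{-2})}{(nN)^{2h}},\qquad \sum_{h'\ge h}\mathcal W^{(h')}=\mathcal O\big((nN)^{-2h}\big).\tag{6}$$

The estimates are uniform for $N\geq1$ and bounded complex $\lambda$, and $w_h$ is given explicitly in Eq. (13). This proves the scaling proposed in [3] and extends it to every genus. Eq. (5), on the other hand, turns out to be incomplete.

Sect. II deals with the limit $\theta\to\infty$, and Sect. III with large $n$ and the sum over genera. The longer proofs are in the Appendices.

## II. The calculation at any order

Call a set $H$ of chords of $\pi$ *maximal* if no two of its members cross and every other chord crosses at least one of them. We prove in Appendix A that, for every diagram,

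$$\lim_{\theta\to\infty}F_\pi=\sum_{H\ \rm maximal}\int\prod_{i\in H}[dp_i]\,e^{ip_i\cdot x_i}\prod_{j\notin H}\Big(-\frac{D(L_j)}{4\pi}\Big),\tag{7}$$

$$L_j=\sum_{i\in H,\ j\prec i}p_i-\sum_{i\in H,\ i\prec j}p_i ,$$

and that the limit commutes with the contour integration. The chords in $H$ are *hard*, with momenta of order one. The others are *soft*, with momenta of order $1/\theta$. All other momentum regions are suppressed by the angular integrations.

When all the chords cross one another, $H$ is a single chord. Using $\int_0^\infty J_{2m}(r)\,dr/r=1/2m$ we get

$$\lim_{\theta\to\infty}F_\pi=\frac1{m(4\pi)^m}\sum_{i=1}^mD(x_i)^m ,$$

which proves the formula guessed in [6]. On a circle, $m=2$ and $m=3$ give the contributions $-g^4\mathcal A^2n^2/8\pi^2$ and $-g^6\mathcal A^3Nn^2/64\pi^4$, in agreement with [3].

We now rearrange the sum over diagrams. A set of $\ell$ hard chords cuts the disc into $\ell+1$ faces. The faces are the vertices, and the chords the edges, of a plane tree $\mathcal T$ rooted at the face containing the base point. The number of such trees is the Catalan number $C_\ell=(2\ell)!/\ell!(\ell+1)!$.

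As is customary for planar graphs, we assign to a face $v$ the sum $X_v$ of the momenta of the chords separating it from the root. Let $\xi_v$ be the integral of $dz$ along the arcs of $v$. It equals the sum of the $x_e$ of the edges leading from $v$ away from the root, minus the $x_e$ of the edge leading towards it. Hence

$$\sum_ep_e\cdot x_e=-\sum_vX_v\cdot\xi_v .$$

A soft chord with ends in the faces $v,w$ has $L_j=\pm(X_v-X_w)$, and maximality means $v\neq w$. The integrand in Eq. (7) does not depend on the positions of the soft ends, so $d$ ordered ends in the face $v$ integrate to $\xi_v^d/d!$. Each face is an index loop of the hard diagram and carries the trace of the generators attached to those ends. Wick's theorem then gives

$$\mathcal W_\infty=\sum_{\ell\ge0}(-g^2N)^\ell\sum_{\mathcal T}\int_{(n)}dz_1\cdots dz_{2\ell}\int\prod_e[dp_e]\;e^{-i\sum_vX_v\cdot\xi_v}\Big\langle\prod_v\frac1N{\rm Tr}\,e^{ig\xi_vB_v}\Big\rangle .\tag{8}$$

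The bracket is to be expanded in $g$, and the $B_v$ are Gaussian $N\times N$ matrices with

$$\langle B_v^{ab}B_w^{cd}\rangle=-\delta^{ad}\delta^{bc}\,\frac{D(X_v-X_w)}{4\pi}.$$

Eq. (8) is exact in $n$ and $N$. Each face has the form of an open Wilson line [9] in the soft field.

Consider a term with $k$ soft chords, so that $m=\ell+k$, and insert these chords one at a time. Each either merges two index loops, raising the genus by one, or splits an index loop, leaving the genus unchanged. Therefore

$$h\le k,\quad\text{with equality exactly when the soft chords form a forest on the faces.}\tag{9}$$

In Appendix B we show that the terms of order $g^{2m}$, $m\geq1$, and genus at least $h$ have a total bounded by

$$\frac{(2m)^{2h}}{(nN)^{2h}}\;\frac{(c|\lambda|)^m}{\lceil m/2\rceil!},\tag{10}$$

where $c$ depends only on the contour. The same bound holds for genus exactly $h$. Thus $\mathcal W_\infty$ is entire in $g^2$, and the second estimate in Eq. (6) follows.

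## III. The large-$n$ limit at any genus and its resummation

In Eq. (8) only the $2\ell$ hard ends are integrated, and the integrand $f$ is periodic in each of them. Split each $s_a$ into its integer and fractional parts. The integer parts must increase weakly, and strictly at each descent of the fractional parts. Counting them gives

$$\int_{0<s_1<\dots<s_{2\ell}<n}f=\int_{[0,1]^{2\ell}}\binom{n+2\ell-1-{\rm des}(s)}{2\ell}f,\tag{11}$$

where ${\rm des}(s)$ is the number of $a$ with $s_a>s_{a+1}$. This is a polynomial in $n$, and its $n^{2\ell}$ coefficient is the unordered integral divided by $(2\ell)!$.

Changing the sign of $n$ in the binomial is equivalent to reversing the order of the $s_a$. The reversal exchanges each tree with its mirror image and changes the sign of all the $x_e$. The sign is absorbed by $p_e\to-p_e$, because $D$ is even and the soft average has even degree in the $\xi_v$. After summing over trees, the polynomial is therefore even in $n$.

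By Eq. (9), $2\ell=2m-2k\le2m-2h$. It follows that

$$(nN)^{2h}\mathcal W^{(h)}=\sum_m\lambda^mP_{m,h}(n^{-2}),\tag{12}$$

with polynomials $P_{m,h}$ of degree at most $m$, and that only forests contribute to $P_{m,h}(0)$. Appendix B deduces the first estimate in Eq. (6), with $w_h=\sum_m\lambda^mP_{m,h}(0)$.

The forests can be summed exactly. The result depends on the contour through the overlap function

$$\omega(u)=\frac1{\mathcal A}\int d^2z\,\chi(z)\chi(z+u),$$

where $\chi$ is the characteristic function of the interior. For a connected graph $\Gamma$ with $h$ loops we define

$$\tau(\Gamma)=\mathcal A^{-h}\int d^2u_1\cdots d^2u_h\prod_e\omega(u_e).$$

Here $u_e$ is a flow conserved at each vertex, and $u_1,\dots,u_h$ are its values on the edges outside a spanning tree. Since $\omega$ is continuous, $0\le\omega\le\omega(0)=1$ and $\int\omega=\mathcal A$, we have $0<\tau\le1$.

We prove in Appendix C that

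$$\boxed{\;w_h(\lambda)=\Big(\frac{\lambda}{4\pi^2}\Big)^h\sum_{\ell\ge h}\frac{(-\lambda)^\ell}{(2\ell)!}M_{\ell,h},\qquad M_{\ell,h}=\sum_{\mathcal T}\sum_\sigma\tau(\mathcal T/\sigma)\prod_{\beta\in\sigma}(2|\beta|-3)!!\;}\tag{13}$$

The first sum in $M_{\ell,h}$ runs over the rooted plane trees with $\ell$ edges. The second runs over the partitions $\sigma$ of their $\ell+1$ vertices into $\ell+1-h$ blocks $\beta$. The graph $\mathcal T/\sigma$ is obtained by identifying the vertices in each block and keeping all the edges, and $(-1)!!=1$.

All the $M_{\ell,h}$ are positive. The degree in $n$ at genus $h$ and order $g^{2m}$ is therefore exactly $2m-2h$, for every $m\ge2h$.

For $h=0$, Eq. (13) gives the known planar result $J_1(2\sqrt\lambda)/\sqrt\lambda$. For $h=1$ two vertices are identified. If they are at distance $d$, then $\tau=\omega_d\equiv\mathcal A^{-1}\int\omega^d$. There are $d\binom{2\ell}{\ell-d}$ choices of a tree with such a pair (Appendix C). Hence the sum of all crossed graphs is

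$$\mathcal W^{(cr)}=\kappa\sum_{d\ge1}(-1)^d\,d\,\omega_d\,J_{2d}(2\sqrt\lambda)+\mathcal O(n^{-4}N^{-2}),\tag{14}$$

for any $N$, including $N=1$.

As $\omega_1=1$, the term $d=1$ is Eq. (5). The other terms are of the same order, so singly crossed graphs do not dominate. On a circle

$$\omega_2=\frac{2}{\pi^2}\int_0^\pi(y-\sin y)^2\sin y\,dy=1-\frac{16}{3\pi^2},$$

and the doubly crossed graphs at $\mathcal O(g^6)$ contribute $g^6\mathcal A^3Nn^4\omega_2/48\pi^2$ at large $n$. This disagrees with the numerical evaluation in [3], which found no $n^4$ term in those graphs. Appendix D confirms the term by an elementary calculation.

At genus two, enumerating the trees with two and three edges gives

$$w_2=\frac{\lambda^4}{64\pi^4}\Big[1-\frac{\lambda}{60}\big(13+9\omega_2+3\omega_\Theta\big)+\mathcal O(\lambda^2)\Big],$$

with $\omega_\Theta=\mathcal A^{-2}\int d^2u\,d^2v\,\omega(u)\omega(v)\omega(u+v)$. At any genus $M_{h,h}=C_h(2h-1)!!$. The lowest order of $\mathcal W^{(h)}$ at large $n$ is therefore independent of the shape, and equals

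$$\frac{C_h}{h!}\Big(-\frac{g^4\mathcal A^2n^2}{8\pi^2}\Big)^h .$$

The other coefficients depend on the shape in a controlled way. Each $\tau$ is invariant under $SL(2,\mathbb R)$. Up to a power of $\mathcal A$, it is an integral of a product of functions $\chi$ evaluated at real linear combinations of the integration variables. By the Brascamp-Lieb-Luttinger inequality [10], such an integral cannot decrease when $\chi$ is replaced by the characteristic function of a centred disc of equal area. *Every $M_{\ell,h}$ is therefore maximized by the ellipses.*

Finally we sum the leading terms of all genera,

$$\mathcal W_{sc}=\sum_h\frac{w_h(\lambda)}{(nN)^{2h}}=\sum_\ell\frac{(-\lambda)^\ell}{(2\ell)!}\sum_{h=0}^\ell\kappa^hM_{\ell,h}.\tag{15}$$

This function obeys Eq. (1) exactly. We show in Appendix C that the double series converges absolutely for all complex $\lambda$ and $\kappa$, and that for $\kappa>0$

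$$\mathcal W_{sc}=\int\mu_\kappa(dE)\,\cos(\sqrt\lambda\,E),\tag{16}$$

where $\mu_\kappa$ is a probability measure. In particular $|\mathcal W_{sc}|\le1$ at all positive couplings. The moments of $\mu_\kappa$ are the tree sums familiar from random band matrices [11], with the uniform density of sites replaced by an inverse Gaussian random measure. At $\kappa=0$ they are those of the semicircle law.

## IV. Conclusions

At maximal non-commutativity the WML series reduces to planar diagrams whose faces interact through a soft Gaussian field, Eq. (8). A handle requires at least one soft chord, and each soft chord costs a factor $n^{-2}$. The topological expansion parameter at large $n$ is therefore $(nN)^{-2}$, which explains why the scaling (1) appears at every genus.

Two limitations should be kept in mind. First, we take $\theta\to\infty$ order by order in $g^2$, and before $n\to\infty$. In the axial gauge the first limit was found not to commute with resummation [7], and we make no claim about the non-perturbative theory. Second, $\mathcal W_{sc}$ collects only the leading term of each genus. The $\mathcal O(n^{-2})$ corrections are determined by Eq. (8), but we have not put them in closed form.

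The fourth order result of [3] suggests a crossover when $n\mathcal A/\theta$ is of order one. Its description at all genera remains open.

## Appendix A: The large-$\theta$ limit

We choose units in which the contour has diameter one, and set $Z(x)=\sum_i|x_i|^{-1/2}\ge1$. This function is integrable along the contour, because $\oint|dz|\,|z-y|^{-1/2}$ is bounded in $y$. We shall often use

$$\frac1{2\pi}\int_0^{2\pi}d\phi\,|y+re^{i\phi}|^{-1/2}\le c\,\max(|y|,r)^{-1/2}.\tag{A1}$$

In this Appendix constants may depend on $m$.

Put $p_i=e^{t_i+i\phi_i}$ and $\theta=e^T$, with $T\ge0$. Then $F_\pi=(-2\pi)^{-m}\int d^mt\,K(t)$, where $K$ is the angular average of $e^{-2i\sum\phi_i}$ times the exponential in Eq. (4). Clearly $|K|\le1$.

The momentum $p_i$ enters the exponent as $ip_i\cdot(x_i+\theta y_i)$, where $y_i$ is the imaginary unit times a signed sum of the momenta crossing the chord $i$. The average over $\phi_i$ gives $J_2(|p_i||x_i+\theta y_i|)$, and $|J_2(r)|\le cr^{-1/2}$. We apply Eq. (A1) either to a common rotation of all the other momenta, or to the angle of one chord $j$ crossing $i$. This gives

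$$|K|\le cZe^{-t_i/2},\qquad |K|\le c\,e^{-(T+t_i+t_j)/2}.\tag{A2}$$

Next let $S$ be a non-empty set of chords. Delete from the exponent the terms $p_i\cdot x_i$ with $i\in S$, and the Moyal terms linking $S$ to its complement. What remains is invariant under a common rotation by $\phi$ of the momenta in $S$, whereas the prefactor is multiplied by $e^{-2i|S|\phi}$. Its average vanishes, so that

$$|K|\le\sum_{i\in S}e^{t_i}+\sum_{i\in S,\ j\notin S,\ \rm crossing}e^{T+t_i+t_j}.\tag{A3}$$

Let $\delta(t)\ge0$ be the smallest number with the following two properties:

1. $t_i\le\delta$ for every chord, and $T+t_i+t_j\le\delta$ for every crossing.
2. Every non-empty $S$ contains a chord $i$ such that either $t_i\ge-\delta$, or $T+t_i+t_j\ge-\delta$ for some $j\notin S$ crossing $i$.

For any smaller number one of the properties fails. Eqs. (A2) and (A3) therefore give $|K|\le cZe^{-\delta/2}$.

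For a maximal set $H$, let $t^H$ have components $0$ on $H$ and $-T$ elsewhere. We claim that, in the maximum norm,

$$\min_H\|t-t^H\|\le(3m+1)\,\delta(t).\tag{A4}$$

Apply property 2 repeatedly, taking for $S$ the chords not yet examined, and combine it with property 1. Each step produces a chord with $|t_i|\le\delta$, or with $|T+t_i+t_j|\le\delta$ for a previously examined $j$. Hence each $t_i$ lies within $m\delta$ of $0$ or of $-T$. If $T\le(2m+1)\delta$, Eq. (A4) follows for any $H$.

Otherwise let $H$ consist of the chords with $|t_i|\le m\delta$. Two of them cannot cross, since $T-2m\delta>\delta$ would violate property 1. If $j\notin H$, then $t_j\le-T+m\delta<-(m+1)\delta$. Property 2 with $S=\{j\}$ then provides a chord $i$ crossing $j$ with $t_i\ge-(m+1)\delta$, which forces $i\in H$. Thus $H$ is maximal and Eq. (A4) is proved.

We conclude that

$$|K(t)|\le cZ\exp\Big(-\frac{\min_H\|t-t^H\|}{6m+2}\Big).$$

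Divide $\mathbb R^m$ into cells according to the nearest $t^H$. In the cell of $H$, set $p_j=q_j/\theta$ for $j\notin H$. In the new variables the cell exhausts $\mathbb R^m$ as $\theta\to\infty$, and the bound is integrable and independent of $\theta$. The terms $p_j\cdot x_j$ and the Moyal terms between two soft chords are $\mathcal O(1/\theta)$. By dominated convergence the cell contributes

$$\int\prod_{i\in H}[dp_i]\prod_{j\notin H}[dq_j]\,\exp\Big(i\sum_{i\in H}p_i\cdot x_i+i\sum_{j\notin H}q_j\wedge L_j\Big),\tag{A5}$$

with absolutely convergent radial integrals.

Since $q\wedge L=q\cdot(-iL)$ and $D(-iL)=-D(L)$, Eq. (2) turns this into Eq. (7). The factor $Z$ also dominates the contour integration.

## Appendix B: Bounds at higher orders

Here constants depend only on the contour. A term of Eq. (8) with $\ell$ hard and $k$ soft chords contains the integral

$$R=\int\prod_e[dp_e]\,e^{ip_e\cdot x_e}\prod_j\Big(-\frac{D(L_j)}{4\pi}\Big)=\int\prod_j[dq_j]\prod_e\frac{D(x_e+u_e)}{4\pi}.\tag{B1}$$

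The second form is obtained from Eq. (A5) by performing the hard integrals first, with $u_e$ defined by $\sum_jq_j\wedge L_j=\sum_ep_e\cdot u_e$. We claim that

$$|R|\le c^m\,\big(\min(\ell,k)!\big)^2\,Z(x).\tag{B2}$$

In either form, let $t_1,\dots,t_d$ be the logarithms of the moduli of the integration variables, with $d=\ell$ or $d=k$. Let $\delta$ now be the largest gap between neighbours among the numbers $0,t_1,\dots,t_d$. The set $\delta\le\delta_0$ has volume $(d+1)!\,\delta_0^d$, so that

$$\int d^dt\,e^{-\delta/2}=2^d\,d!\,(d+1)!\,.$$

It is therefore enough to bound the angular average by $cm^2Ze^{-\delta/2}$. We use Eq. (A1) together with $|D(y+y')-D(y)|\le3|y'/y|^{1/2}$. There are four cases.

*First form, gap above zero.* Some $|p_e|\ge e^\delta$. Each $D(L_j)$ has total variation at most $4\pi$ in the angle of $p_e$. Van der Corput's lemma [12] bounds $|\int_0^{2\pi}e^{ir\cos\phi}a(\phi)\,d\phi|$ by $cr^{-1/2}(\sup|a|+{\rm Var}\,a)$. The average is thus at most $cm\,|x_e|^{-1/2}e^{-\delta/2}$.

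*First form, gap below zero.* Let $S$ be the set of momenta below the gap. Delete them from the exponent, and from every $L_j$ which also contains a momentum outside $S$. The averaged error is at most $cm^2e^{-\delta/2}$. A common rotation of $S$ multiplies the remainder by $e^{-2i(|S|+b)\phi}$, where $b\ge0$ counts the $L_j$ made only of momenta in $S$. Its average therefore vanishes.

*Second form, gap below zero.* Some $|q_j|\le e^{-\delta}$. Deleting it from all the $u_e$ costs at most $cZe^{-\delta/2}$ on average. The remainder vanishes upon integration over its angle.

*Second form, gap above zero.* Let $S$ be the set of the $q_j$ above the gap. In each argument $x_e+u_e$ containing members of $S$, keep only those members. The averaged error is at most $cm^2e^{-\delta/2}$. The remainder again acquires a non-trivial phase under a rotation of $S$, and averages to zero.

This proves Eq. (B2).

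To sum over diagrams, note that $\Xi=\sum_v|\xi_v|\le\min(2\ell,cn)$. Apart from the powers of $g$ and $N$, the moduli of the coefficients of all the contractions with $k$ soft chords add up to at most $\Xi^{2k}/2^kk!$. For genus at least $h$ we have $k\ge h$, and so

$$\Xi^{2k}\le(2m)^{2h}(cn)^{2k-2h}.$$

There are at most $4^\ell$ trees, and the ordered contour integral of $Z$ is at most $c^\ell n^{2\ell}/(2\ell)!$. Finally

$$\frac{(\min(\ell,k)!)^2}{(2\ell)!\,k!}\le\frac1{\max(\ell,k)!}\le\frac1{\lceil m/2\rceil!}.$$

Multiplying these bounds and summing over $\ell+k=m$ gives Eq. (10).

It remains to estimate the remainder in Eq. (12). By Eq. (10), the polynomial $P=P_{m,h}$ is bounded by $b_m=(2m)^{2h}c^m/\lceil m/2\rceil!$ at all the points $n^{-2}$.

Put $n_0=4m^2$. Every point of $I=[0,n_0^{-2}]$ is within $n_0^{-3}$ of one of those points lying in $I$. Markov's inequality for polynomials gives $\sup_I|P'|\le2m^2n_0^2\sup_I|P|$. Hence $\sup_I|P|\le b_m+\frac12\sup_I|P|$, that is, $\sup_I|P|\le2b_m$. It follows that

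$$|P(n^{-2})-P(0)|\le64\,m^6\,b_m\,n^{-2}$$

for $n\geq n_0$. For $n<n_0$ the same inequality follows from the trivial bound $2b_m$. The sum over $m$ converges for every $\lambda$, which completes the proof of Eq. (6).

## Appendix C: The weights and their resummation

### 1. Reduction to forests

By Eq. (11), the leading coefficient in $n$ is obtained by integrating each hard end independently around the contour. The bounds above allow this to be done before the momentum integrals. With $\hat\chi(p)=\int d^2z\,\chi(z)e^{ip\cdot z}$, Stokes' theorem gives $\oint dz\,e^{ip\cdot z}=-p\,\hat\chi(p)$. Each hard chord therefore produces $\mathcal A\,\Omega(p)\,d^2p$, where

$$\Omega(p)=\frac{|\hat\chi(p)|^2}{4\pi^2\mathcal A}=\int\frac{d^2u}{4\pi^2}\,e^{ip\cdot u}\,\omega(u).\tag{C1}$$

A factor $\xi_v$ acts on the plane wave in Eq. (8) as $2i\bar\partial_v$, with $\bar\partial_v=\partial/\partial\bar X_v$. This operator commutes with the holomorphic factors $p_e^{\pm2}$, which cancel.

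For a forest with degrees $d_v$, the $\prod_v d_v!$ Wick contractions cancel the factorials of the exponentials. Each edge merges two traces and carries a factor $1/N$. Set

$$\epsilon=g^2/N,\qquad G(X)=D(X)/\pi,$$

so that $\bar\partial G=1/\pi X$ and $\bar\partial^2G=\delta^{(2)}$. The leading term associated with $\mathcal T$ is

$$\frac{(-\lambda)^\ell}{(2\ell)!}\int\prod_ed^2p_e\sum_{\text{forests }\gamma}\ \prod_{(vw)\in\gamma}\big[-\epsilon\,G(X_v-X_w)\big]\prod_v\bar\partial_v^{\,d_v}\prod_e\Omega(p_e).\tag{C2}$$

The derivatives act only on the last product, regarded as a function of all the $X_v$.

### 2. The sum over trees is a contact term

We prove that, for $\Phi\in C_c^\infty(\mathbb C^k)$,

$$\sum_\gamma\int\prod_vd^2X_v\prod_{(vw)\in\gamma}\big[-G(X_v-X_w)\big]\prod_v\bar\partial_v^{\,d_v}\Phi=(2k-3)!!\int d^2X\,\Phi(X,\dots,X),\tag{C3}$$

where $\gamma$ runs over the trees on $k$ labelled vertices. The case $k=2$ corresponds to the lowest order of the two-line correlator of [13].

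As usual, we generate the trees by a classical field equation. Let $f,\varphi\in C_c^\infty(\mathbb C)$. For a formal series $b(X)$ in $\epsilon$ without constant term, define

$$\varphi[b]=\sum_{r\ge0}\frac{b^r}{r!}\,\bar\partial^r\varphi .$$

The map $\varphi\mapsto\varphi[b]$ preserves products. With $y=1+\bar\partial b$, it also satisfies

$$\bar\partial\big(\varphi[b]\big)=y\,(\bar\partial\varphi)[b],\qquad \int d^2X\,y\,\varphi[b]=\int d^2X\,\varphi .\tag{C4}$$

The second identity holds because $y\,\varphi[b]-\varphi=\bar\partial\sum_{r\ge1}b^r\bar\partial^{r-1}\varphi/r!$.

Let $b$ be the unique formal solution of

$$b=-\epsilon\,G*(\bar\partial f)[b],$$

where $*$ is ordinary convolution. Iterating this equation shows that the coefficient of $\epsilon^{k-1}/(k-1)!$ in $\int\varphi[b]$ is the left side of Eq. (C3), with $\Phi=\varphi\otimes f\otimes\dots\otimes f$.

Now $\bar\partial y=-\epsilon(\bar\partial f)[b]$, so the first identity in Eq. (C4) gives

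$$\bar\partial\big(y^2+2\epsilon f[b]\big)=0 .$$

Each coefficient of $y-1$ is the convolution of $1/\pi X$ with a compactly supported function, and so vanishes at infinity. Liouville's theorem then gives $y^2=1-2\epsilon f[b]$. Consequently $\varphi[b]=y\,\big(\varphi\,(1-2\epsilon f)^{-1/2}\big)[b]$, and the second identity in Eq. (C4) yields

$$\int\varphi[b]=\int\frac{\varphi}{\sqrt{1-2\epsilon f}}=\sum_{k\ge1}\frac{\epsilon^{k-1}}{(k-1)!}\,(2k-3)!!\int\varphi f^{k-1}.$$

Both sides of Eq. (C3) are symmetric in the $X_v$. Polarization and the density of tensor products therefore prove it for all $\Phi$.

Both sides are also translation invariant, so Eq. (C3) descends to the variables $p_e$. It extends by continuity to test functions whose derivatives are all integrable. The product of the $\Omega(p_e)$ is such a function, by Plancherel's theorem.

We apply Eq. (C3) to each component $\beta$ of the forest in Eq. (C2). The vertices of $\beta$ are identified, with weight $(2|\beta|-3)!!\,\epsilon^{|\beta|-1}$. By Eq. (C1), the remaining integral is $(\mathcal A/4\pi^2)^h\,\tau(\mathcal T/\sigma)$. Since $\epsilon\mathcal A/4\pi^2=\kappa$, Eq. (13) follows.

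### 3. Counting

A plane tree with an ordered pair of vertices at distance $d$ is a path with a rooted plane tree attached in each of its $2d$ corners. If $C(t)$ is the Catalan generating function, the number of such objects with $\ell$ edges is

$$[t^{\ell-d}]\,C(t)^{2d}=\frac d\ell\binom{2\ell}{\ell-d}.$$

Choosing one of the $2\ell$ root corners and forgetting the order of the pair gives the number $d\binom{2\ell}{\ell-d}$ used in Eq. (14).

The block weights $(2k-3)!!$ have exponential generating function $1-\sqrt{1-2t}$. By Lagrange inversion, the weights of the partitions in Eq. (13) add up to $(\ell+h)!/2^hh!(\ell-h)!$, which is at most $\binom\ell h\ell^h$. As $\tau\le1$,

$$\sum_h|\kappa|^hM_{\ell,h}\le C_\ell\,(1+\ell|\kappa|)^\ell .$$

Since $C_\ell/(2\ell)!=1/\ell!(\ell+1)!$, the series (15) converges absolutely everywhere.

### 4. The probability measure

The measure

$$\nu(d\rho)=\frac{e^{-\rho/2\epsilon}}{\sqrt{2\pi\epsilon\rho^3}}\,d\rho,\qquad\rho>0,$$

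has moments $\int\rho^k\nu(d\rho)=(2k-3)!!\,\epsilon^{k-1}$ for $k\geq1$. Take a Poisson process of points $Y_i\in\mathbb C$ with masses $\rho_i$, $i\geq1$, of intensity $d^2Y\,\nu(d\rho)$. This is the inverse Gaussian random measure. Add a point $Y_0=0$, whose mass is independent with probability law $\rho\,\nu(d\rho)$.

Label the vertices of $\mathcal T$ by indices $i(v)\geq0$, the root having label $0$. Grouping the vertices with equal labels, the moment formula for Poisson processes gives

$$\sum_h\kappa^hM_{\ell,h}=\mathbb E\sum_{\mathcal T}\sum_{\rm labels}\ \prod_{v\to v'}\rho_{i(v')}\,\Omega\big(Y_{i(v)}-Y_{i(v')}\big),\tag{C5}$$

where the edges are oriented away from the root.

Consider now the tree of all finite words $(0,i_1,\dots,i_r)$. Let $\mathcal H$ be the symmetric hopping matrix with amplitude $[\rho_{i'}\Omega(Y_i-Y_{i'})]^{1/2}$ between a word ending in $i$ and its extension by $i'$. Closed walks from the word $(0)$ correspond to labelled plane trees. Hence Eq. (C5) equals $\mathbb E\langle0|\mathcal H^{2\ell}|0\rangle$, and the odd moments vanish.

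These averages are finite and form a positive semidefinite moment sequence. By Hamburger's theorem they are the moments of a probability measure $\mu_\kappa$. The absolute convergence of Eq. (15) allows term-by-term integration, which gives Eq. (16).

## Appendix D: The doubly crossed diagrams

We check the $n^4$ term at $\mathcal O(g^6)$ without using Appendix C. It comes from two hard chords crossed by a soft one. For nested hard chords with separations $x,y$, the integral (B1) is

$$R(x,y)=\frac{D(x)^2(\bar x-3\bar y)-D(y)^2(\bar y-3\bar x)}{6(4\pi)^3(x-y)}.$$

Up to conjugation and an overall sign convention, this is the sum of the first two terms of Eq. (5.10) of [6].

Integrating the soft ends, the diagrams $(15)(24)(36)$ and $(14)(26)(35)$ together give $-xy\,R(x,y)$. The diagram $(13)(25)(46)$ gives $xy\,R(x,-y)$. Exchanging the two ends of one chord turns one expression into the other, so their unordered integrals are equal.

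On the unit circle put $x=2ia\,e^{i\phi}$ and $y=2ib\,e^{i(\phi-\eta)}$, with $a=\sin\alpha$ and $b=\sin\beta$. The angles $\alpha,\beta$ are uniform in $[0,\pi]$, and $\eta$ is uniform in $[0,2\pi]$. Including the four tangent vectors, the first integrand becomes

$$-\frac{ab}{96\pi^3}\;\frac{a\,(e^{-3i\eta}+3e^{i\eta})-b\,(3e^{-2i\eta}+e^{2i\eta})}{a-b\,e^{-i\eta}}.$$

For $b<a$, a geometric series gives its average over $\eta$ as $-b^2(3-b^2/a^2)/96\pi^3$. The case $a<b$ is symmetric. The average has a definite sign, so the integral cannot vanish. Explicitly, the mean of $b^2(3-b^2/a^2)$, with $b$ the smaller of the two sines, is

$$\frac8{\pi^2}\int_0^{\pi/2}d\beta\,\Big[3\Big(\frac\pi2-\beta\Big)\sin^2\beta-\sin^3\beta\cos\beta\Big]=\frac32\Big(1-\frac{16}{3\pi^2}\Big)=\frac32\,\omega_2 .$$

The contribution to the Wilson loop is therefore

$$(-g^6N)\,\frac{2n^4}{4!}\,(2\pi)^4\Big(-\frac{3\omega_2}{192\pi^3}\Big)=\frac{g^6\mathcal A^3Nn^4}{48\pi^2}\,\omega_2\qquad(\mathcal A=\pi),$$

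in agreement with Eq. (14).

The two equal contributions would cancel if $R(x,y)$ were used in place of $R(x,-y)$ in the diagram $(13)(25)(46)$. That integrand is not displayed in [3], so we cannot tell whether this is the origin of the disagreement.
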